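\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rma}{\mathrm{a}}
\newcommand{\rmb}{\mathrm{b}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\lin}{\mathrm{line}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$s$-numbers of elementary operators]{Two-sided estimates for the $s$-numbers of elementary operators on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

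\begin{abstract}
We determine the $s$-numbers of compact elementary operators on arbitrary $C^*$-algebras. The approximation, Bernstein, Gelfand and Kolmogorov numbers of $x\mapsto axb$ are computed exactly, and so are those of $A\otimes_\tau B$ for every tensor norm $\tau$. For an elementary operator with $m$ terms these numbers, and also the Weyl and Chang numbers, are equivalent to the singular numbers of the operator induced on Hilbert--Schmidt classes. The equivalence involves a factor and a dilation of the index, both polynomial in $m$, and neither can be omitted. It characterises membership in every Calkin space, with no assumption of stability and no assumption on the spectrum. The Hilbert numbers obey a different law, which we also determine.
\end{abstract}
\maketitle

\section*{Introduction}

For elements $a,b$ of a $C^*$-algebra $\cl A$, write $M_{a,b}(x)=axb$. A sum $\Phi=\sum_{i=1}^m M_{a_i,b_i}$ is an \emph{elementary operator with $m$ terms}, and the $a_i,b_i$ are its \emph{symbols}. One calls $a$ \emph{compact} when $M_{a,a}$ is compact. By Ylinen \cite{y}, these are the elements that become compact operators in a suitable faithful representation. The compact elementary operators are those that can be written with compact symbols. This is due to Fong and Sourour \cite{fs} for $\bfb(\cl H)$, to Mathieu \cite{m} for prime algebras, and to Timoney \cite{ti} in general.

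The quantitative theory was begun by Anoussis, Felouzis and Todorov \cite{aft}. Building on work of K\"onig \cite{ko}, they proved that
\begin{equation}\label{old}
\rma(A\otimes_\tau B)\le 6.75\; s(A)\otimes s(B)
\end{equation}
for compact Hilbert space operators $A,B$ and all tensor norms $\tau$. They obtained the same bound for $M_{A,B}$, together with a lower bound that is smaller by a factor of order $\sqrt n$. They deduced that, for a \emph{stable} Calkin space $\fri$, the $s$-numbers of an elementary operator on $\bfb(\cl H)$ lie in $\fri$ exactly when its symbols can be chosen with singular numbers in $\fri$. On a general $C^*$-algebra this condition, read in a faithful representation, is still sufficient. It is always necessary only if the ideal of compact elements has finite spectrum \cite[Theorems 5.3 and 5.4]{aft}. We know of no later improvement of these results.

Here we remove both restrictions. Letting $\pi$ run over the spectrum of $\cl A$, associate with $\Phi$ the Hilbert space operator
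\[
\widehat\Phi=\bigoplus_\pi\ \sum_{i=1}^m\pi(a_i)\otimes\pi(b_i)^t .
\]
Our main result (Theorem \ref{main}) says that, if $\Phi$ is compact and $\rms$ denotes the approximation, Bernstein, Gelfand, Kolmogorov, Weyl or Chang numbers, then
\[
\rms_{\kappa(n-1)+1}(\Phi)\le\kappa\, s_n(\widehat\Phi),\qquad
s_{\kappa(n-1)+1}(\widehat\Phi)\le\kappa\,\rms_n(\Phi)\qquad(n\in\bb N),
\]
where $\kappa=(2m)^c$ and $c$ is an absolute constant. It also gives a two-sided estimate for the Hilbert numbers. Thus both the largest and the smallest $s$-function of $\Phi$ are determined.

Section \ref{s1} fixes the terminology. In Section \ref{s2} we attach to $\Phi$ an array of numbers, express it through the singular numbers of the symbols, and reduce our problems to finite dimensions.

In Section \ref{s3} we treat a single term. We show that \eqref{old} holds with constant $1$ and with equality, and we give the corresponding formula on every $C^*$-algebra.

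Section \ref{s4} concerns Schur multipliers. Its principal result completes a matrix of rank $m$, bounded on a triangular region, to a multiplier of norm $O(m^3)$. In Section \ref{s5} we show that an elementary operator can be compared, from above and from below, with $m^2$ Schur multipliers of rank at most $m$, and we derive the estimates in finite dimensions.

Section \ref{s6} contains the main theorem and the resulting criterion for an arbitrary Calkin space. Ullrich \cite{u} has recently shown that $\rma_n(T)\le e\,n\,\rmh_n(T)$ for all operators $T$, and that the order $n$ is sharp. For compact elementary operators we obtain the order $\sqrt n$, after a dilation of the index. Examples show that the dilation in the main theorem is needed already for $m=2$, and that $\kappa\ge\sqrt m$. We do not determine the best exponent $c$.

\section{Calkin spaces, $s$-functions and arrays}\label{s1}

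All spaces are complex. For an operator $T$ between Hilbert spaces, $s_n(T)$ is its distance from the operators of rank less than $n$. If $T$ is compact, these are its singular numbers. For $\alpha,\beta\in c_0$, let $\alpha^\star$ and $\alpha\otimes\beta$ be the decreasing rearrangements of $(|\alpha_k|)_k$ and $(|\alpha_k\beta_l|)_{k,l}$. A \emph{Calkin space} is a linear subspace $\fri\subseteq c_0$ which contains, along with $\alpha$, each $\beta\in c_0$ with $\beta^\star\le\alpha^\star$. It is \emph{stable} if it is closed under $\otimes$.

An \emph{$s$-function} assigns to each Banach space operator $T$ numbers $\|T\|=\rms_1(T)\ge\rms_2(T)\ge\dots\ge0$ such that
\[
\rms_n(S+T)\le\rms_n(S)+\|T\|,\qquad \rms_n(RST)\le\|R\|\,\rms_n(S)\,\|T\|,
\]
$\rms_n(T)=0$ when $\rank T<n$, and $\rms_n(I_{\ell_2^n})=1$. It is \emph{strict} if $\rms_n(I_Z)=1$ for every space $Z$ with $\dim Z\ge n$.

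The approximation numbers $\rma_n(T)=\inf\{\|T-R\|:\rank R<n\}$ are strict. So are the Gelfand numbers $\rmc_n$, the Kolmogorov numbers $\rmd_n$ and the Bernstein numbers
\[
\rmb_n(T)=\sup_{\dim Z=n}\ \inf_{z\in Z,\ \|z\|=1}\|Tz\|.
\]
The Weyl, Chang and Hilbert numbers are, respectively,
\[
\sup\rma_n(TF),\qquad\sup\rma_n(GT),\qquad\rmh_n(T)=\sup\rma_n(GTF),
\]
where $F$ and $G$ are contractions from and into Hilbert spaces. We use the following standard facts \cite{p74,p80,p87}. One has $\rmb\le\min(\rmc,\rmd)$, and $\rmh\le\rms\le\rma$ for every $s$-function $\rms$. All $s$-functions agree on Hilbert spaces. Finally, $\rmh_{k+l-1}(S+T)\le\rmh_k(S)+\rmh_l(T)$.

We call an $s$-function \emph{regular} if it is strict, or is given by the Weyl or the Chang numbers.

\begin{lemma}\label{regular}
Let $Z$ be the $\ell_\infty$-sum of finitely many spaces of $K_r\times L_r$ matrices, with their operator norms, and let $D=\dim Z\geq1$. If $\rms$ is regular then $\rms_{\lceil D/2\rceil}(I_Z)\ge1/2$.
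\end{lemma}
\begin{proof}
Only the Weyl and Chang numbers need attention. Let $Z_2$ be $Z$ with the Hilbert--Schmidt norm. The kernel $Y$ of an operator on $Z$ of rank less than $\lceil D/2\rceil$ has codimension at most $D/2$. So it suffices to find contractions $F:Z_2\to Z$ and $G:Z\to Z_2$ whose restrictions to every such $Y$ have norm at least $1/2$.

Let $F$ be the identity. The orthogonal projection onto $Y$ has trace at least $D/2$. Hence some unit vector of $Y\subseteq Z_2$ has an entry of modulus at least $1/\sqrt2$.

Let $G(X)=\big(((K_r+L_r)/2D)^{1/2}X_r\big)_r$. This is a contraction, since $(K_r+L_r)\min(K_r,L_r)\le2K_rL_r$. Take an extreme point $X$ of the unit ball of $Y\subseteq Z$, and let $\rho_r$ be the multiplicity of $1$ as a singular number of $X_r$. The elements $W$ supported in the corners complementary to these singular subspaces satisfy $\|X\pm\varepsilon W\|\le1$ for small $\varepsilon$. They therefore meet $Y$ only in $0$, and $\sum(K_r-\rho_r)(L_r-\rho_r)\le D/2$. It follows that $\sum\rho_r(K_r+L_r)\ge D/2$, so $\|G(X)\|^2\ge1/4$.
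\end{proof}

\begin{notation}
The letter $m$ always stands for a number of terms, or a bound on a rank. The letter $\kappa$ stands for an integer $(2m)^c$, where $c\in\bb N$ is an absolute constant that may change between occurrences. For non-increasing non-negative sequences we write $\alpha\preceq\beta$ if
\[
\alpha_{\kappa(n-1)+1}\le\kappa\beta_n\qquad(n\in\bb N),
\]
and $\alpha\asymp\beta$ if also $\beta\preceq\alpha$.
\end{notation}

The relation $\preceq$ is transitive. It holds whenever
\[
\#\{n:\alpha_n>\kappa t\}\le\kappa\,\#\{n:\beta_n>t\}\qquad(t>0).
\]
If $\alpha\preceq\beta$ and $\beta$ lies in a Calkin space $\fri$, then $\alpha\in\fri$. Indeed, repeating each term of $\beta$ exactly $\kappa$ times produces a sum of $\kappa$ elements of $\fri$.

An \emph{array} is a family $x=(x_\pi)$ of scalar matrices, finite or infinite, with uniformly bounded entries. A \emph{line} is a row or a column of one of these matrices. Let $\|x\|_\infty$ be the supremum of the moduli of the entries, and $\|x\|_\lin$ the supremum of the $\ell_2$-norms of the lines. Put
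\begin{align*}
x^\star_n&=\inf\{t\ge0:\text{fewer than $n$ entries of $x$ have modulus}>t\},\\
\eta_n(x)&=\inf\ \max\{\|x'\|_\infty,\ n^{-1/2}\|x''\|_\lin\}.
\end{align*}
The second infimum is over all decompositions $x=x'+x''+x'''$ in which $x'''$ has fewer than $n$ non-zero entries. Both quantities are non-increasing in $n$, are $1$-Lipschitz for $\|\cdot\|_\infty$, and are unchanged when zero lines are added. Moreover
\begin{equation}\label{etastar}
(1+\sqrt n)^{-1}x_n^\star\le\eta_n(x)\le x_n^\star .
\end{equation}

We say that $x$ is \emph{dominated} by $y$ if, for each $\pi$, there are maps $f$ and $g$ from the non-zero rows and columns of $x_\pi$ to the rows and columns of $y_\pi$, at most $\kappa$-to-one, such that $|x_\pi(k,l)|\le\kappa|y_\pi(f(k),g(l))|$.

\begin{lemma}\label{dom}
If $x$ is dominated by $y$ then $x^\star\preceq y^\star$ and $\eta(x)\preceq\eta(y)$.
\end{lemma}
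\begin{proof}
Each position of $y$ has at most $\kappa^2$ preimages, which gives the first assertion. Pull back a decomposition of $y$ by $f$ and $g$, and multiply entrywise by factors of modulus at most $\kappa$ so as to obtain a decomposition of $x$. The norm $\|\cdot\|_\infty$, the norm $\|\cdot\|_\lin$ and the size of the support grow by factors at most $\kappa$, $\kappa^{3/2}$ and $\kappa^2$. Hence $\eta_{\kappa^2(n-1)+1}(x)\le\kappa^{3/2}\eta_n(y)$.
\end{proof}

\section{$s$-numbers of compressions}\label{s2}

Choose one representation $(\pi,\cl H_\pi)$ from each equivalence class of irreducible representations of $\cl A$. For $\Phi=\sum_{i=1}^mM_{a_i,b_i}$ let $\Phi_\pi=\sum_iM_{\pi(a_i),\pi(b_i)}$, acting on $\bfb(\cl H_\pi)$. Since $\pi(\cl A)$ is weak* dense, $\Phi_\pi$ does not depend on the choice of symbols. Let $\widehat\Phi$ be the Hilbert direct sum of the restrictions of the $\Phi_\pi$ to the Hilbert--Schmidt classes $\cl S_2(\cl H_\pi)$. Up to unitary equivalence, this is the operator of the Introduction.

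Define the array $\theta=\theta(\Phi)$ by
\[
\theta_\pi(k,l)=\inf\{\|\Phi_\pi\circ M_{P,Q}\|:\ \rank(I-P)<k,\ \rank(I-Q)<l\},
\]
where $k,l\in\bb N$, $P$ and $Q$ are orthogonal projections on $\cl H_\pi$, and the norm is that of an operator on $\bfb(\cl H_\pi)$. It is non-increasing in $k$ and $l$. For $\Phi=M_{a,b}$ we have $\theta_\pi(k,l)=s_k(\pi(a))s_l(\pi(b))$.

In general $\theta$ can be read off from the singular numbers of the symbols. Put
\[
\sigma_\pi(k,l)=\inf\Big\{\sum_{i=1}^m s_k(A_i)s_l(B_i):\ \Phi_\pi=\sum_{i=1}^mM_{A_i,B_i}\Big\}.
\]

\begin{proposition}\label{symbols}
We have
\[
\theta_\pi(m(k-1)+1,\,m(l-1)+1)\le\sigma_\pi(k,l)\le m\,\theta_\pi(k,l).
\]
In particular, each of the arrays $\theta$ and $\sigma$ dominates the other.
\end{proposition}
\begin{proof}
Let $\Phi_\pi=\sum_\mu M_{A_\mu,B_\mu}$. Each $A_\mu$ has norm at most $s_k(A_\mu)+\varepsilon$ on a closed subspace of codimension less than $k$. Intersecting these subspaces, and doing the same for the $B_\mu^*$, we get the first inequality.

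For the second, fix $P$ and $Q$. Write $A(v)=\sum v_\mu A_\mu$ for $v\in\bb C^m$, and $B(f)=\sum f_\mu B_\mu$ for $f\in(\bb C^m)^*$. Auerbach's lemma, applied to the seminorm $\|A(v)P\|$, gives dual bases $(v^i)$, $(f^i)$ with the following property. For each $i$, either $A(v^i)P=0$, or $\|A(v^i)P\|=1$ and $|f^i(v)|\le\|A(v)P\|$ for all $v$. Note that $\Phi_\pi=\sum_iM_{A(v^i),B(f^i)}$.

Take unit vectors $\xi\in\cl H_\pi$ and $\zeta\in Q\cl H_\pi$, and put $v=(\langle B_\mu\xi,\zeta\rangle)_\mu$. Then $\Phi_\pi(w\zeta^*)\xi=A(v)w$, so $\|A(v)P\|\le\|\Phi_\pi M_{P,Q}\|$. Also $\langle B(f^i)\xi,\zeta\rangle=f^i(v)$. Thus for every $i$,
\[
s_k(A(v^i))\,s_l(B(f^i))\le\|A(v^i)P\|\,\|QB(f^i)\|\le\|\Phi_\pi M_{P,Q}\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{reduce}
Let $\Phi=\sum_{i=1}^mM_{a_i,b_i}$ be compact. There is a net of projections $e\in\cl A$ with $\dim e\cl Ae<\infty$ such that the operators $\Phi_e=\sum_{i=1}^mM_{ea_ie,eb_ie}$ on $e\cl Ae$ satisfy
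\[
\rms_n(\Phi_e)\to\rms_n(\Phi),\qquad s_n(\widehat{\Phi_e})\to s_n(\widehat\Phi),\qquad\|\theta(\Phi_e)-\theta(\Phi)\|_\infty\to0
\]
for every $s$-function $\rms$ and every $n$. Here $\theta(\Phi_e)$ is padded with zero matrices.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.1]{ti}, $\Phi$ has a second representation with symbols in the closed ideal $\cl J$ of compact elements. By \cite{y}, $\cl J$ is isomorphic to a $C^*$-algebra of compact operators. So it has an approximate unit of projections $e$ with $e\cl Ae=e\cl Je$ finite dimensional, and $e\cl Ae\cong\bigoplus_\pi\bfb(\pi(e)\cl H_\pi)$.

Put $\Psi=M_{e,e}\Phi M_{e,e}$. The second representation shows that $\Psi\to\Phi$, $\widehat\Psi\to\widehat\Phi$ and $\Psi_\pi\to\Phi_\pi$ in norm, uniformly in $\pi$. Each of $\Psi$ and $\Phi_e$ factors through the other by contractions, so they have the same $s$-numbers. The same is true of $\widehat\Psi$ and $\widehat{\Phi_e}$. Finally $\theta(\Psi)=\theta(\Phi_e)$. For one inequality replace $P$ by the projection onto $P\cl H_\pi\cap\pi(e)\cl H_\pi$, for the other replace $P\le\pi(e)$ by $P+I-\pi(e)$, and treat $Q$ likewise.
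\end{proof}

A norm on a finite dimensional $C^*$-algebra $\cl M$ will be called \emph{symmetric} if each $M_{a,b}$ has norm at most $\|a\|\|b\|$ with respect to it. The operator norm and the Hilbert--Schmidt norm are examples.

A \emph{tensor norm} $\tau$ is a cross norm, defined for all pairs of Banach spaces, with $\|A\otimes_\tau B\|\le\|A\|\|B\|$. The identification $\xi\otimes\zeta\mapsto\xi\zeta^t$ turns $\ell_2^N\otimes_\tau\ell_2^N$ into the $N\times N$ matrices with a symmetric norm, and turns $A\otimes B$ into $M_{A,B^t}$. If the $A_i,B_i$ are compact operators on $\cl H$, then $\sum A_i\otimes_\tau B_i$ is the norm limit of $\sum eA_ie\otimes_\tau eB_ie$, where $e$ runs over the finite rank projections. So its $s$-numbers are also limits of those of elementary operators on matrix algebras with symmetric norms.

\section{Multiplication operators and tensor products}\label{s3}

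The argument of this section rests on the fact that $e^{-|u|}$ is the Fourier transform of a probability measure, the Cauchy distribution $\mu$. Such kernels are a familiar source of matrix inequalities; see \cite[Chapter 5]{bh}.

\begin{lemma}\label{cauchy}
Let $\cl M$ be a finite dimensional $C^*$-algebra with a symmetric norm, and let $a,b\in\cl M$. Then $\rma_n(M_{a,b})=\rmb_n(M_{a,b})=\theta(M_{a,b})^\star_n$.
\end{lemma}
\begin{proof}
Multiplication by unitaries is isometric, so we may assume that $a,b\ge0$. Then $\cl M$ has a basis of eigenvectors of $M_{a,b}$, with eigenvalues $s_k(\pi(a))s_l(\pi(b))$. Let $t=\theta(M_{a,b})^\star_n$. If $t=0$ then $\rank M_{a,b}<n$ and there is nothing to prove. Otherwise, with the convention $0^{iy}=0$, put
\[
\Gamma=\int_{\bb R}t^{-iy}M_{a^{iy},b^{iy}}\,d\mu(y).
\]
This is a contraction. It multiplies an eigenvector with eigenvalue $\lambda>0$ by $e^{-|\log(\lambda/t)|}=\min(\lambda/t,t/\lambda)$, and it annihilates those with $\lambda=0$.

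The operator $M_{a,b}-t\Gamma$ vanishes on the eigenvectors with $\lambda\le t$. Its rank is therefore less than $n$, and $\rma_n(M_{a,b})\le t$. On the span of the eigenvectors with $\lambda\ge t$, which has dimension at least $n$, we have $\Gamma M_{a,b}=tI$. Hence $\rmb_n(M_{a,b})\ge t$.
\end{proof}

Passing to the limit as in Section \ref{s2}, and using $\rmb\le\rmc,\rmd\le\rma$, we obtain the exact form of \eqref{old}.

\begin{theorem}\label{exact}
Let $\rms$ be any of $\rma,\rmb,\rmc,\rmd$.
\begin{enumerate}
\item If $A,B$ are compact operators on a Hilbert space and $\tau$ is a tensor norm, then $\rms(A\otimes_\tau B)=s(A)\otimes s(B)$.
\item If $M_{a,b}$ is a compact operator on a $C^*$-algebra, then $\rms(M_{a,b})$ is the decreasing rearrangement of the family $\big(s_k(\pi(a))s_l(\pi(b))\big)_{\pi,k,l}$.
\end{enumerate}
\end{theorem}

In particular, on $\bfb(\cl H)$ we have $\rms(M_{A,B})=s(A)\otimes s(B)$ for compact $A,B$. So the implication ``$s(A),s(B)\in\fri\Rightarrow\rma(M_{A,B})\in\fri$'' holds \emph{only} for stable $\fri$. Taking $a=b$ and $k=l$ in (2) gives the quantitative Ylinen theorem \cite[Theorem 5.6]{aft}.

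\section{Schur multipliers}\label{s4}

For a finite matrix $\psi$ put
\[
\|\psi\|_\wedge=\inf\Big\{\sum_r\|f_r\|_\infty\|g_r\|_\infty:\ \psi(p,q)=\sum_rf_r(p)g_r(q)\Big\}.
\]
This norm majorises the entries of $\psi$ and does not increase on passing to a submatrix. We need four further facts.

\begin{enumerate}
\item[(S1)] A compact set $C\subseteq\bb C^m$ contains linearly independent points $y_1,\dots,y_r$, $r\le m$, such that each point of $C$ is of the form $\sum c_iy_i$ with $|c_i|\le1$. To see this, maximise the modulus of a determinant on the span of $C$ and use Cramer's rule.
\item[(S2)] If $\rank\psi\le m$ then $\|\psi\|_\wedge\le m\max|\psi(p,q)|$. This is (S1) for the set of rows.
\item[(S3)] If $\psi$ is supported on blocks $\psi_j$, no two of which share a row or a column, then $\|\psi\|_\wedge=\max_j\|\psi_j\|_\wedge$. Indeed, if $\|\psi_j\|_\wedge<1$ for all $j$, write $\psi_j=\bb E\,f_j\otimes g_j$ with random vectors bounded by $1$, and multiply each pair $f_j,g_j$ by its own independent random sign. Compare \cite[Lemma 2]{ko}.
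\item[(S4)] If $(\Delta_p)$ and $(\Delta'_q)$ are families of mutually orthogonal projections in $\cl M$, then $X\mapsto\sum\psi(p,q)\Delta_pX\Delta'_q$ has norm at most $\|\psi\|_\wedge$ for every symmetric norm. This is immediate from the definition.
\end{enumerate}

Setting the entries below the diagonal equal to zero can increase $\|\cdot\|_\wedge$ by an unbounded factor, even for matrices of rank one. The next result shows that a better choice of these entries is available. Maximal determinants and their bordered minors, which we use in the proof, are classical tools in low rank approximation; see \cite{gt} and \cite{u}.

\begin{proposition}\label{complete}
Let $\phi$ be a finite matrix of rank at most $m$, with columns indexed by $0,\dots,R$. Let $S$ be a set of positions which meets each row $p$ either in the empty set or in a final segment $\{q:q\ge x(p)\}$. If $|\phi|\le1$ on $S$, then there is a matrix $\psi$ with $\psi=\phi$ on $S$ and $\|\psi\|_\wedge\le6m^3$.
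\end{proposition}
\begin{proof}
Discard the rows that miss $S$. Write $\phi(p,q)=u_q(v_p)$ with $v_p\in\bb C^m$ and $u_q\in(\bb C^m)^*$. Choose $\varepsilon>0$ with $\varepsilon\|v_p\|_{\ell_2}\le1$ for all $p$. For $0\le x\le R$ define the norm
\[
|v|_x=\max\{\varepsilon\|v\|_{\ell_2},\ \max_{q\ge x}|u_q(v)|\},
\]
and let $K_x$ be its dual unit ball. The sets $K_x$ decrease with $x$. Also $u_q\in K_q$ and $|v_p|_{x(p)}\le1$. For a tuple $e=(e_1,\dots,e_r)$ of vectors put
\[
D_x(e)=\max\{|\det[f_i(e_j)]|:f_1,\dots,f_r\in K_x\},
\]
with $D_x=1$ if $r=0$. This is non-increasing in $x$.

Call an interval of integers $[a,b]$ \emph{$r$-good} if $D_b(e)\ge\frac12D_a(e)$ for some linearly independent $r$-tuple $e$. Singletons are $r$-good for $r\le m$. Let $\cl P_0=\{[0,R]\}$. For $r<m$, obtain the partition $\cl P_{r+1}$ by cutting each member of $\cl P_r$, from left to right, into $(r+1)$-good intervals that are as long as possible. For intervals $T,T'$, the \emph{block} $T\times T'$ consists of the positions with $x(p)\in T$ and $q\in T'$.

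Fix $T=[a,b]\in\cl P_r$ and a tuple $e$ showing that $T$ is $r$-good. Choose $f_1,\dots,f_r\in K_b$ attaining $D_b(e)$. After a change of basis in the span of $e$ we have $f_i(e_j)=\delta_{ij}$, $D_b(e)=1$ and $D_a(e)\le2$. On $T\times T$ put
\[
\lambda_T(p,q)=\sum_{i=1}^rf_i(v_p)\,u_q(e_i).
\]
Here $|f_i(v_p)|\le|v_p|_b\le1$. The number $u_q(e_i)$ is the determinant obtained by replacing $f_i$ with $u_q$, so its modulus is at most $D_q(e)\le2$. Thus $\|\lambda_T\|_\wedge\le2r$. If $r=m$ then $\lambda_T=\phi$ on $T\times T$, and we set $\psi_T=\lambda_T$.

Suppose that $r<m$, and let $T_1<T_2<\cdots$ be the members of $\cl P_{r+1}$ inside $T$, with left endpoints $a_1,a_2,\dots$. By maximality, $D_{a_{j+1}}\le\frac12D_{a_j}$ on all $(r+1)$-tuples. The entry
\[
(\phi-\lambda_T)(p,q)=u_q\Big(v_p-\sum_if_i(v_p)e_i\Big)
\]
is the determinant of $(f_1,\dots,f_r,u_q)$ against $(e,v_p)$, and all these functionals lie in $K_q$. So on $T_j\times T_{j+d}$, where $d\ge1$,
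\[
|(\phi-\lambda_T)(p,q)|\le D_q(e,v_p)\le2^{1-d}D_{x(p)}(e,v_p)\le2^{1-d}\cdot2(r+1).
\]
The last step is expansion of the determinant along the column of $v_p$. Also $\phi-\lambda_T$ has rank at most $m$.

Define $\psi_T$ on $T_j\times T_{j'}$ to be $\phi$ if $j<j'$, $0$ if $j=j'$, and $\lambda_T$ if $j>j'$. It is the sum of $\lambda_T$ with its diagonal blocks removed, and of the parts of $\phi-\lambda_T$ on the block diagonals $d=1,2,\dots$. By (S2) and (S3),
\[
\|\psi_T\|_\wedge\le4r+4m(r+1).
\]

Extend each $\psi_T$ by zero, and let $\psi=\sum_{r=0}^m\sum_{T\in\cl P_r}\psi_T$. Given $(p,q)\in S$, let $r$ be the largest index for which $x(p)$ and $q$ lie in one member $T$ of $\cl P_r$. Then $\psi_T(p,q)=\phi(p,q)$, and all the other summands vanish at $(p,q)$. Finally, by (S3),
\[
\|\psi\|_\wedge\le2m+\sum_{r=0}^{m-1}\big(4r+4m(r+1)\big)=2m^3+4m^2\le6m^3.\qedhere
\]
\end{proof}

We turn to Hilbert numbers. For an array $\chi$ of finitely many finite square matrices, $S_\chi$ denotes entrywise multiplication by $\chi$ on the corresponding direct sum $\cl M$ of matrix algebras, with the operator norm.

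\begin{lemma}\label{hup}
$\rmh_n(S_\chi)\le(2/n)^{1/2}\|\chi\|_\lin$.
\end{lemma}
\begin{proof}
Let $F:\cl K\to\cl M$ and $G:\cl M\to\cl K'$ be contractions, where $\cl K,\cl K'$ are Hilbert spaces. By the non-commutative little Grothendieck inequality \cite{ha}, there are states $f,g$ with $\|G(Y)\|^2\le f(Y^*Y)+g(YY^*)$ for all $Y$. Let $(\rho_\pi)$ be the density of $f$. Let $D_{\pi,k}$ be the diagonal matrix formed from row $k$ of $\chi_\pi$. For $Y=S_\chi F(x)$,
\[
f(Y^*Y)=\sum_{\pi,k}\|e_k^*F(x)_\pi D_{\pi,k}\rho_\pi^{1/2}\|^2 .
\]
For any vector $\xi$, the functional $x\mapsto e_k^*F(x)_\pi\xi$ has norm at most $\|\xi\|$. Hence the sum of $f(Y^*Y)$ over an orthonormal basis of $\cl K$ is at most
\[
\sum_{\pi,k}\|D_{\pi,k}\rho_\pi^{1/2}\|_2^2=\sum_{\pi,l}\rho_\pi(l,l)\sum_k|\chi_\pi(k,l)|^2\le\|\chi\|_\lin^2 .
\]
The term $g(YY^*)$ is treated symmetrically. So $GS_\chi F$ has Hilbert--Schmidt norm at most $\sqrt2\|\chi\|_\lin$, and the assertion follows.
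\end{proof}

The converse estimate uses random signs, in the manner of the Kahane--Salem--Zygmund inequality.

\begin{lemma}\label{hlow}
Let $T$ be a set of positions of $\chi$ which meets at most $n$ rows and at most $n$ columns of each matrix. Attach to the rows $k$ of the whole array numbers $\lambda_k\ge0$ with $\sum\lambda_k\le1$. Let $t>0$ and let $w:T\to(0,1]$ satisfy
\[
t^2w(k,l)\le\lambda_k|\chi(k,l)|^2,\qquad0<\Sigma:=\sum_Tw\le n/2 .
\]
Then $\rmh_{\lceil\Sigma/12\rceil}(S_\chi)\ge\frac t{32}(\Sigma/2n)^{1/2}$. The same holds with columns in place of rows.
\end{lemma}
\begin{proof}
For $\alpha\in T$ choose $f_\alpha\in\{\pm n^{-1/2}\}^n$ uniformly and independently. Let $F:\ell_2^n\to\cl M$ send $x$ to the element with entries $\langle x,f_\alpha\rangle$ on $T$ and $0$ elsewhere.

The norm of the component $F_\pi$ is the supremum of $|\langle F_\pi(x)\xi,\zeta\rangle|$ over three unit spheres of complex dimension at most $n$. For fixed $x,\xi,\zeta$ this is the modulus of a Rademacher sum whose coefficients have $\ell_2$-norm at most $n^{-1/2}$. By Hoeffding's inequality it exceeds $8$ with probability at most $4e^{-16n}$. Each sphere has a $\frac14$-net with at most $9^{2n}$ points, and the supremum is at most $4$ times the maximum over the nets. So $\|F_\pi\|\le32$ with probability at least $1/2$.

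Condition on all these events, which are independent for different $\pi$. For $\alpha\ne\beta$ the variable $|\langle f_\alpha,f_\beta\rangle|^2$ had mean $1/n$ and involves at most two values of $\pi$. Its conditional mean is therefore at most $4/n$. Put $W=\sum w_\alpha f_\alpha f_\alpha^*$. For some choice of signs,
\[
\|F\|\le32,\qquad\tr W=\Sigma,\qquad\tr W^2\le\Sigma+4\Sigma^2/n\le3\Sigma.
\]
The eigenvalues of $W$ that are at least $\Sigma/2n$ have sum at least $\Sigma/2$. By the Cauchy--Schwarz inequality there are at least $\Sigma/12$ of them.

Define $G:\cl M\to\ell_2(T)$ by $G(Y)=(tw_\alpha^{1/2}\chi_\alpha^{-1}Y_\alpha)_\alpha$. Then $\|G(Y)\|^2\le\sum_k\lambda_k\sum_l|Y(k,l)|^2\le\|Y\|^2$. Since $(GS_\chi F)^*(GS_\chi F)=t^2W$, the estimate follows. For columns, transpose.
\end{proof}

\section{Elementary operators on finite dimensional $C^*$-algebras}\label{s5}

Put $\gamma=2(m^2+1)$, $N_0=1$ and $N_p=\gamma^{p-1}$ for $p\ge1$. Note that $N_0+\dots+N_p\le2N_p$. Let $\cl E=\bigoplus_{p=0}^R\bb C^{N_p}$, and let $E_p$ be the projection onto the $p$-th summand.

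We shall use B\'ar\'any's colourful Carath\'eodory theorem \cite{ba}: a point of $\bb R^d$ that lies in the convex hull of each of $d+1$ sets is a convex combination of $d+1$ points, one from each set. The idea of combining an orthogonal selection of vectors with a convexity theorem, to obtain scalar compressions, comes from quantum error correction \cite{klv,lp}.

\begin{lemma}\label{model}
Let $A_1,\dots,A_m$ act on a finite dimensional Hilbert space $\cl H$. For all sufficiently large $R$ there are vectors $u_{p,i}\in\bb C^m$ $(0\le p\le R,\ 1\le i\le m)$ and subspaces $\cl H=\cl H_0\supseteq\dots\supseteq\cl H_{R+1}$ with the following properties. Here $\Delta_p$ is the projection onto $\cl H_p\ominus\cl H_{p+1}$.
\begin{enumerate}
\item If $p'\ge p$, each $u_{p',i'}$ is of the form $\sum_ic_iu_{p,i}$ with $|c_i|\le1$.
\item $\rank\Delta_p\le m\gamma^3N_p$, and there are operators $C_i$ with $\|C_i\|\le2$ and
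\[
A_\mu=\sum_{i=1}^mC_i\sum_{p=0}^Ru_{p,i}(\mu)\Delta_p\qquad(1\le\mu\le m).
\]
\item For each $i$ there are contractions $V_i,W_i:\cl E\to\cl H$ with
\[
W_i^*A_\mu V_i=\frac1m\sum_{p=0}^Ru_{p,i}(\mu)E_p\qquad(1\le\mu\le m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u(w,z)=(\langle A_\mu w,z\rangle)_{\mu=1}^m$. For a subspace $L$ let
\[
C(L)=\{u(w,z):w\in L,\ z\in\cl H,\ \|w\|\le1,\ \|z\|\le1\}.
\]
Start with $L_1=\cl H$. Given $L_k$, choose points $y_{k,i}=u(w_{k,i},z_{k,i})$ of $C(L_k)$ as in (S1). If there are fewer than $m$ of them, take the remaining $w_{k,i},z_{k,i}$ to be zero. We may assume that $z_{k,i}\in\mathrm{span}\{A_\mu w_{k,i}\}_\mu$. Let $L_{k+1}$ consist of the vectors of $L_k$ orthogonal to all $w_{k,i}$ and all $A_\mu^*A_\nu w_{k,i}$.

Then $\codim L_k\le m\gamma(k-1)/2$, and $C(L_k)=\{0\}$ for $k>\dim\cl H$. For $k\ne k'$ and all $i,i'$,
\begin{equation}\label{orth}
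w_{k,i}\perp w_{k',i'},\qquad z_{k,i}\perp z_{k',i'},\qquad u(w_{k,i},z_{k',i'})=0 .
\end{equation}
Take $R$ with $\gamma^{R+1}>\dim\cl H$, and set $u_{p,i}=y_{\gamma^p,i}$. The sets $C(L_k)$ decrease, so (1) holds.

To prove (2), define for $p\ge1$
\[
\cl H_p=L_{\gamma^p}\cap\cl H_{p-1}\cap\bigcap_{\mu,\nu}\big(A_\mu^*A_\nu(\cl H_{p-1}^\perp)\big)^\perp .
\]
Then $\codim\cl H_p\le\frac m2\gamma^{p+1}+\frac\gamma2\codim\cl H_{p-1}$. By induction $\codim\cl H_p\le m\gamma^{p+1}$, which gives the bound on $\rank\Delta_p$. Each $A_\mu$ vanishes on $\cl H_{R+1}$. If $|p-p'|\ge2$, the ranges of $A_\mu\Delta_p$ and $A_\nu\Delta_{p'}$ are orthogonal.

Let $g_{p,i}$ be linear functionals on $\bb C^m$ which give the coefficients $c_i$ in (S1) for the set $C(L_{\gamma^p})$, with $g_{p,i}=0$ if $u_{p,i}=0$. Define $C_{p,i}$ by $\langle C_{p,i}w,z\rangle=g_{p,i}(u(\Delta_pw,z))$. This is a contraction and a linear combination of the $A_\mu\Delta_p$, and $A_\mu\Delta_p=\sum_iu_{p,i}(\mu)C_{p,i}$. Put $C_i=\sum_pC_{p,i}$. The terms with even $p$ have orthogonal supports and orthogonal ranges, and so do the terms with odd $p$. Hence $\|C_i\|\le2$, and (2) follows.

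To prove (3), fix $i$. For $p\ge1$ the interval $(\gamma^{p-1},\gamma^p]$ contains $(\gamma-1)N_p\ge(2m+1)N_p$ integers. Choose in it $N_p$ disjoint groups of $2m+1$ integers. For each $k$ in a group we have $u_{p,i}\in C(L_k)$. So $u_{p,i}/m$ lies in the convex hull of $\{\zeta y_{k,j}:|\zeta|\le1,\ j\le m\}$. B\'ar\'any's theorem in $\bb R^{2m}$ gives a convex combination over the group,
\[
u_{p,i}/m=\sum_kt_k\zeta_ky_{k,j(k)} .
\]
Put $w=\sum_kt_k^{1/2}\zeta_kw_{k,j(k)}$ and $z=\sum_kt_k^{1/2}z_{k,j(k)}$. By \eqref{orth}, these vectors have norm at most $1$ and $u(w,z)=u_{p,i}/m$. For $p=0$ use the single pair $w=w_{1,i}/m$, $z=z_{1,i}$.

We now have one pair $(w,z)$ for each basis vector of $\cl E$. Let $V_i$ and $W_i$ send that basis vector to $w$ and to $z$. Different pairs involve disjoint sets of indices $k$, so \eqref{orth} gives (3).
\end{proof}

For the rest of this section, $\cl M=\bigoplus_\pi\bfb(\cl H_\pi)$ is finite dimensional and $\Phi=\sum_{\mu=1}^mM_{A_\mu,B_\mu}$ acts on $\cl M$. In each summand apply Lemma \ref{model} to $(A_\mu)$ and to $(B_\mu^*)$, with a common $R$. Mark the objects belonging to $(B_\mu^*)$ with a prime. We suppress $\pi$, and take direct sums over $\pi$ where appropriate.

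The matrices $\phi^{ij}(p,q)=\langle u_{p,i},u'_{q,j}\rangle$ have rank at most $m$, and
\begin{gather}
\Phi(X)=\sum_{i,j=1}^mC_i\Big(\sum_{p,q}\phi^{ij}(p,q)\Delta_pX\Delta'_q\Big)C_j'^*,\label{upper}\\
W_i^*\,\Phi(V_iXV_j'^*)\,W_j'=m^{-2}\sum_{p,q}\phi^{ij}(p,q)E_pXE_q .\label{lower}
\end{gather}
In \eqref{lower}, $X$ belongs to $\bigoplus_\pi\bfb(\cl E)$. Put
\[
\delta(p,q)=\max\{|\phi^{ij}(p',q')|:\ i,j\le m,\ p'\ge p,\ q'\ge q\}.
\]
By Lemma \ref{model}(1),
\begin{equation}\label{near}
\delta(p,q)\le m^2\max_{i,j}|\phi^{ij}(p,q)| .
\end{equation}
Let $\delta^+$ be the array in which each $\delta(p,q)$ fills a block of size $\rank\Delta_p\times\rank\Delta'_q$. Let $\delta^-$ be the array in which it fills a block of size $N_p\times N_q$.

\begin{lemma}\label{three}
$\theta(\Phi)^\star\asymp(\delta^+)^\star\asymp(\delta^-)^\star$ and $\eta(\theta(\Phi))\asymp\eta(\delta^+)\asymp\eta(\delta^-)$.
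\end{lemma}
\begin{proof}
By Lemma \ref{dom} it suffices to show that $\theta$ is dominated by $\delta^+$, $\delta^+$ by $\delta^-$, and $\delta^-$ by $\theta$. The second of these follows from the bound on $\rank\Delta_p$.

Let $P,Q$ project onto $\cl H_p,\cl H'_q$. By \eqref{upper}, (S2) and (S4), $\|\Phi_\pi M_{P,Q}\|\le4m^3\delta(p,q)$. Hence $\theta(k,l)\le4m^3\delta(p,q)$ whenever
\[
\codim\cl H_p<k\le\codim\cl H_{p+1},\qquad\codim\cl H'_q<l\le\codim\cl H'_{q+1}.
\]
Moreover $\theta(k,l)=0$ if $k>\codim\cl H_{R+1}$ or $l>\codim\cl H'_{R+1}$. So $\theta$ is dominated by $\delta^+$.

Now let $\rank(I-P)<N_p$ and $\rank(I-Q)<N_q$, and fix $i,j$. There are unit vectors $\xi\in E_p\cl E$ and $\zeta\in E_q\cl E$ with $PV_i\xi=V_i\xi$ and $QV'_j\zeta=V'_j\zeta$. Taking $X=\xi\zeta^*$ in \eqref{lower} gives $\|\Phi_\pi M_{P,Q}\|\ge m^{-2}|\phi^{ij}(p,q)|$. Since $\theta$ is non-increasing, it follows that $\delta(p,q)\le m^2\theta(N_p,N_q)$. Send the two rows of $\delta^-$ with $p=0,1$ to row $1$. For $p\ge2$, send its $N_p$ rows at most two-to-one into $(N_{p-1},N_p]$. Doing the same with columns, we see that $\delta^-$ is dominated by $\theta$.
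\end{proof}

\begin{theorem}\label{finite}
If $\cl M$ carries a symmetric norm and $\rms$ is strict, or if $\cl M$ carries the operator norm and $\rms$ is regular, then $\rms(\Phi)\asymp\theta(\Phi)^\star$.
\end{theorem}
\begin{proof}
Fix $t>0$, and let $n^\pm$ be the number of entries of $\delta^\pm$ that exceed $t$.

The set $\{\delta\le t\}$ meets each row in a final segment or not at all. By Proposition \ref{complete}, for all $\pi,i,j$ there is a matrix $\psi^{ij}$ with
\begin{equation}\label{psi}
\psi^{ij}=\phi^{ij}\ \text{ on }\{\delta\le t\},\qquad\|\psi^{ij}\|_\wedge\le6m^3t .
\end{equation}
Let $\Psi$ be given by the right hand side of \eqref{upper}, with $\psi^{ij}$ in place of $\phi^{ij}$. By (S3) and (S4), $\|\Psi\|\le24m^5t$. The value $(\Phi-\Psi)(X)$ depends only on the blocks $\Delta_pX\Delta'_q$ with $\delta(p,q)>t$. So $\rank(\Phi-\Psi)\le n^+$ and $\rma_{n^++1}(\Phi)\le24m^5t$. This proves that $\rms(\Phi)\preceq(\delta^+)^\star$.

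For the reverse estimate suppose that $n^->0$. In each summand, call a maximal element of $\{(p,q):\delta(p,q)>t\}$, for the product order, a \emph{corner}. Distinct corners of a summand have distinct $p$ and distinct $q$. At each corner, $|\phi^{ij}(p,q)|>t$ for some $i,j$. Every pair with $\delta>t$ lies below a corner, so $n^-\le4\sum N_pN_q$, summed over all corners of all summands. We can therefore fix $i,j$ and a set $\cl C$ of corners such that
\[
|\phi^{ij}|>t\ \text{ on }\cl C,\qquad D:=\sum_{\cl C}N_pN_q\ge n^-/4m^2 .
\]

Let $Z\subseteq\bigoplus_\pi\bfb(\cl E)$ be the $D$-dimensional space of elements supported on the blocks in $\cl C$. Define $J:Z\to\cl M$ and $K:\cl M\to Z$ by
\[
J(X)=V_iXV_j'^*,\qquad K(Y)=m^2\sum_{\cl C}\phi^{ij}(p,q)^{-1}E_pW_i^*YW'_jE_q .
\]
By \eqref{lower}, $K\Phi J=I_Z$. By (S3), the matrix equal to $1/\phi^{ij}$ on $\cl C$ and to $0$ elsewhere has $\|\cdot\|_\wedge<1/t$.

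With the operator norms, $\|J\|\le1$ and $\|K\|<m^2/t$, and $Z$ is a space as in Lemma \ref{regular}. Thus
\begin{equation}\label{half}
\rms_{\lceil D/2\rceil}(\Phi)>t/2m^2
\end{equation}
for regular $\rms$. For another symmetric norm, give $Z$ the norm that makes $J$ isometric. The map $JK$ is a linear combination of maps $M_{a,b}$, where $a,b\in\cl M$ are contractions, and the moduli of the coefficients have sum less than $m^2/t$. So again $\|K\|<m^2/t$, and \eqref{half} holds for strict $\rms$.

In both cases at least $n^-/8m^2$ terms of $\rms(\Phi)$ exceed $t/2m^2$. Hence $(\delta^-)^\star\preceq\rms(\Phi)$, and Lemma \ref{three} completes the proof.
\end{proof}

\begin{theorem}\label{finiteh}
If $\cl M$ carries the operator norm then $\rmh(\Phi)\asymp\eta(\theta(\Phi))$.
\end{theorem}
\begin{proof}
Let $t>\eta_n(\delta^+)$. Write $\delta^+=x'+x''+x'''$, where $\|x'\|_\infty\le t$, $\|x''\|_\lin\le t\sqrt n$, and $x'''$ has fewer than $n$ non-zero entries. Choose $\psi^{ij}$ as in \eqref{psi}, with $2t$ in place of $t$, and let $\chi=\phi^{ij}-\psi^{ij}$. Then $\chi=0$ where $\delta\le2t$. Elsewhere $|\chi|\le\delta+12m^3t\le7m^3\delta$.

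Take orthonormal bases adapted to $(\Delta_p)$ for the rows and to $(\Delta'_q)$ for the columns, and expand $\chi$ into blocks as we did for $\delta^+$. Off the support of $x'''$ we have $\delta^+\le2|x''|$ wherever $\delta^+>2t$. So $|\chi|\le14m^3|x''|$ off this support. The map in parentheses in \eqref{upper} is therefore a sum of three operators: one of norm at most $12m^3t$, one of rank less than $n$, and a Schur multiplier whose array has $\|\cdot\|_\lin\le14m^3t\sqrt n$. By Lemma \ref{hup}, its Hilbert number of index $2n-1$ is at most $32m^3t$. Summing over $i,j$ we get
\[
\rmh_{2m^2(n-1)+1}(\Phi)\le128m^5t .
\]
Thus $\rmh(\Phi)\preceq\eta(\delta^+)$.

Now let $0<t<\eta_n(\delta^-)$ and $n'=\lceil n/24m^2\rceil$. We claim that
\begin{equation}\label{claim}
\rmh_{n'}(\Phi)\ge t/64m^5 .
\end{equation}
This gives $\eta(\delta^-)\preceq\rmh(\Phi)$, and the theorem then follows from Lemma \ref{three}. Call an entry of $\delta^-$ \emph{large} if it exceeds $t$.

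Suppose first that, in some matrix of $\delta^-$, at least $n$ rows contain large entries. Then there is a corner $(p,q)$ with $2N_p\ge n$, and $|\phi^{ij}(p,q)|>t$ for some $i,j$. Restrict \eqref{lower} to one column of this block. We see that $m^{-2}\phi^{ij}(p,q)$ times the identity of $\ell_2^{N_p}$ factors through $\Phi$ by contractions. Since $N_p\ge n'$, \eqref{claim} holds. The same argument applies to columns.

We may thus assume that the large entries meet fewer than $n$ rows and fewer than $n$ columns of each matrix. For each line, consider the least number of its large entries that must be deleted in order that the squares of the remaining large entries have sum at most $nt^2$. These numbers total at least $n$. Otherwise we could take the deleted entries for $x'''$ and the other large entries for $x''$, and obtain $\eta_n(\delta^-)\le t$.

By symmetry, assume that the rows contribute at least $n/2$. Choose non-negative integers $r_k$, not exceeding the number belonging to row $k$, with $\sum r_k=\lceil n/2\rceil$. Put $\lambda_k=r_k/n$, and on the large entries put
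\[
w(k,l)=\min\{1,\ \lambda_k\,\delta^-(k,l)^2/t^2\}.
\]
Then $\sum_lw(k,l)\ge r_k$. This is clear if at least $r_k$ of the terms equal $1$. If fewer do, delete those entries. The squares of the other large entries of the row have sum greater than $nt^2$, so the corresponding terms have sum greater than $\lambda_kn=r_k$.

The total of $w$ is therefore at least $n/2$. By \eqref{near}, there are $i,j$ for which the positions with $|\phi^{ij}|\ge m^{-2}\delta$ carry weight at least $n/2m^2$. Restrict $w$ to those positions at which it is positive, and scale it down to have total $\Sigma=n/2m^2$. Let $\chi$ be $\phi^{ij}$ expanded into blocks of size $N_p\times N_q$. Lemma \ref{hlow} applies with $t/m^2$ in place of $t$ and gives $\rmh_{n'}(S_\chi)\ge t/64m^3$. By \eqref{lower}, $m^{-2}S_\chi$ factors through $\Phi$ by contractions. This proves \eqref{claim}.
\end{proof}

\section{Elementary operators on $C^*$-algebras}\label{s6}

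We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\cl A$ be any $C^*$-algebra and let $\Phi$ be a compact elementary operator on $\cl A$ with $m$ terms. Then
\begin{enumerate}
\item $\rms(\Phi)\asymp s(\widehat\Phi)\asymp\theta(\Phi)^\star$ for every regular $s$-function $\rms$;
\item $\rmh(\Phi)\asymp\eta(\theta(\Phi))$.
\end{enumerate}
In both statements $\theta$ may be replaced by the array $\sigma$ formed from the singular numbers of the symbols.
\end{theorem}
\begin{proof}
If $\cl A$ is finite dimensional, (1) is Theorem \ref{finite} for the operator norm and the Hilbert--Schmidt norm, and (2) is Theorem \ref{finiteh}. The constants depend only on $m$. So the inequalities pass to the limit along the net of Lemma \ref{reduce}. The last assertion follows from Proposition \ref{symbols} and Lemma \ref{dom}.
\end{proof}

The same argument, with the reduction at the end of Section \ref{s2}, applies to tensor products.

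\begin{corollary}
Let $A_i,B_i$, $1\le i\le m$, be compact operators on a Hilbert space. For every tensor norm $\tau$ and every strict $\rms$,
\[
\rms\Big(\sum_{i=1}^mA_i\otimes_\tau B_i\Big)\asymp s\Big(\sum_{i=1}^mA_i\otimes B_i\Big),
\]
where the operator on the right acts on the Hilbert space tensor product.
\end{corollary}

Combining the two parts of Theorem \ref{main} with \eqref{etastar}, we get the following.

\begin{corollary}
A compact elementary operator with $m$ terms satisfies $\rma_{\kappa(n-1)+1}(\Phi)\le\kappa\sqrt n\,\rmh_n(\Phi)$ for all $n$.
\end{corollary}

For regular $s$-functions, the criterion for membership in a Calkin space needs no assumption of compactness.

\begin{theorem}\label{calkin}
Let $\Phi$ be an elementary operator on a $C^*$-algebra $\cl A$, let $\fri$ be any Calkin space, and let $\rms$ be a regular $s$-function. The following are equivalent:
\begin{enumerate}
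\item $\rms(\Phi)\in\fri$;
\item $s(\widehat\Phi)\in\fri$;
\item $\theta(\Phi)^\star\in\fri$;
\item $\rms'(\Phi)\in\fri$ for every $s$-function $\rms'$.
\end{enumerate}
If $\Phi$ is compact, then $\rms'(\Phi)\in\fri$ for some $s$-function $\rms'$ if and only if $\eta(\theta(\Phi))\in\fri$.
\end{theorem}
\begin{proof}
For compact $\Phi$, everything follows from Theorem \ref{main} and $\rmh\le\rms'\le\rma$. It remains to show that each of (1), (2) and (3) forces $\Phi$ to be compact.

Let $\rho:\cl A\to\cl N=\prod_\pi\bfb(\cl H_\pi)$ be the reduced atomic representation, and regard $\cl N$ as a direct summand of $\cl A^{**}$. For a finite rank projection $e\in\cl N$, let $\Phi_e$ be the elementary operator on $e\cl Ne$ with symbols $e\rho(a_i)e$ and $e\rho(b_i)e$. Then $\widehat{\Phi_e}$ is a compression of $\widehat\Phi$. Intersecting subspaces as in Lemma \ref{reduce} shows that $\theta(\Phi_e)\le\theta(\Phi)$.

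The finite rank operator $Q(x)=e\rho(\Phi(x))e$ satisfies $Q^{**}=\Phi_e$ on $e\cl Ne$. The principle of local reflexivity \cite{jrz} gives $T:e\cl Ne\to\cl A$ with $\|T\|\le2$ and $QT=\Phi_e$. Hence $\rms(\Phi_e)\le2\rms(\Phi)$.

By Theorem \ref{finite}, each of (1), (2) and (3) now implies that $s_n(\widehat{\Phi_e})\to0$ as $n\to\infty$, uniformly in $e$. The subspaces $e\cl Ne$ increase and have dense union in $\bigoplus_\pi\cl S_2(\cl H_\pi)$. So $\widehat\Phi$ is compact, and is the norm limit of its compressions.

If $\Psi=\sum_{i=1}^rM_{A_i,B_i}$ acts on $\bfb(\cl H)$ and $\xi\in\cl H$, then $\Psi(X)\xi=\Psi(XP)\xi$, where $P$ projects onto the span of the $B_i\xi$. Since $\|XP\|_2\le\sqrt r\|X\|$, we have $\|\Psi\|\le\sqrt r\,\|\Psi|_{\cl S_2}\|$. Apply this, with $r=2m$, to the difference between $\Phi_\pi$ and its compression. It follows that $\prod_\pi\Phi_\pi$ is a norm limit of finite rank operators on $\cl N$. Its restriction to $\rho(\cl A)$ is $\Phi$, which is therefore compact.
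\end{proof}

The operator $\widehat\Phi$ is a direct summand of $\sum\rho(a_i)\otimes\rho(b_i)^t$. So (2) holds if $\fri$ is stable and $s(\rho(a_i)),s(\rho(b_i))\in\fri$, which is the sufficient condition of \cite{aft} for the representation $\rho$. The other summands correspond to pairs of inequivalent representations and have no effect on $\Phi$. This accounts for the finite spectrum hypothesis in the converse proved there.

We finish with examples showing that Theorem \ref{main} cannot be simplified.

\medskip
\noindent{\bf Examples.}

(1) \emph{The Hilbert numbers need a formula of their own.} Let $A\in\bfb(\cl H)$ be compact with $s_k(A)=k^{-\lambda}$, where $0<\lambda<1/2$. By Theorem \ref{exact}, $\rma_n(M_{A,A})$ has order $(\log n/n)^\lambda$. In each line of the array $((kl)^{-\lambda})$, the squares of the entries with $kl<n$ have sum at most $n^{1-2\lambda}/(1-2\lambda)$. The other entries are at most $n^{-\lambda}$. So $\rmh_n(M_{A,A})=O(n^{-\lambda})$, and restriction to one column gives $\rmh_n(M_{A,A})\ge n^{-\lambda}$.

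For multiplication on $c_0$ by a decreasing null sequence $\alpha$, all lines of $\theta$ have at most one non-zero entry. Here $\rma_n=\alpha_n$ and $\eta_n(\theta)=\alpha_n/(1+\sqrt n)$, so a gap of order $\sqrt n$ does occur.

\smallskip
(2) \emph{The factor must grow with $m$.} On the $m\times m$ matrices, $\Phi(X)=\sum_ie_{1i}Xe_{i1}=\tr(X)e_{11}$ satisfies $\|\Phi\|=m$ and $\|\widehat\Phi\|=\sqrt m$. Taking $n=1$ shows that $\kappa\ge\sqrt m$.

\smallskip
(3) \emph{The dilation of the index cannot be omitted when $m=2$.} On $\bb C^N$ let $Ae_1=\sqrt Ne_2$, $Ae_j=e_{j+1}$ for $1<j<N$, and $Ae_N=0$. Put
\[
\Phi(X)=X-AXA^*,\qquad\Psi(X)=X-A^*XA .
\]
The inverses $\sum_{r\geq0}M_{A^r,A^{*r}}$ and $\sum_{r\geq0}M_{A^{*r},A^r}$ are completely positive, so they attain their norms at $I$. This gives
\[
\|\Phi^{-1}\|\le2N,\qquad N(N-1)\le\|\Psi^{-1}\|\le N^2 .
\]
Since $\widehat\Psi=\widehat\Phi^*$, the operators $\widehat\Phi^{-1}$ and $\widehat\Psi^{-1}$ have a common norm $L$. Evaluation of $\Phi^{-1}$ at $e_{11}$ gives $L\ge N\sqrt{N-1}$. Interpolation between the trace norm and the operator norm gives $L^2\le\|\Phi^{-1}\|\|\Psi^{-1}\|\le2N^3$.

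For strict $\rms$, an invertible operator $T$ on a space of dimension $n$ has $\rms_n(T)=\|T^{-1}\|^{-1}$. With $n=N^2$ we conclude that
\[
\frac{\rms_n(\Phi)}{s_n(\widehat\Phi)}\ge\frac{\sqrt{N-1}}2,\qquad\frac{s_n(\widehat\Psi)}{\rms_n(\Psi)}\ge\frac{N-1}{\sqrt{2N}} .
\]
Thus the equality $\rma_n(M_{a,b})=s_n(\widehat{M_{a,b}})$ of Theorem \ref{exact} does not extend to two terms, even up to a constant, in either direction.

\end{document}
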